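\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\cN{{\mathcal N}}
\def\cX{{\mathcal X}}
\def\cG{{\mathcal G}}
\def\cB{{\mathcal B}}
\def\ha{{\widehat a}}
\def\hb{{\widehat b}}
\def\eps{\varepsilon}
\def\B{{B^s_\tau}}
\def\supp{\operatorname{supp}}

\begin{document}

\title{The Bernstein problem for Hermite and spherical needlets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{41A17, 41A27, 42C15, 42B35}
\keywords{Needlets, nonlinear approximation, Bernstein estimate, Hermite functions, Besov spaces}

\begin{abstract}
It is shown that the Bernstein estimate conjectured for nonlinear $n$-term
approximation from needlets is false, in every dimension and for every cutoff function,
both for Hermite expansions and on the sphere.
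For suitable cutoff functions a substitute is established, which gives an inverse theorem
with no restriction on the coefficients of the approximants.
For Hermite needlets its exponent is shown to be essentially best possible in dimensions one and two.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper addresses the question of whether Besov spaces describe the rates of
nonlinear approximation from needlets.
Needlets are frames $\{\psi_\xi\}$ of band limited, rapidly decaying functions.
They were used to decompose Besov and Triebel-Lizorkin spaces on the sphere by
Narcowich, Petrushev, and Ward \cite{NPW}, and in the Hermite setting by Petrushev and Xu \cite{PX}.

Let $\Sigma_n$ be the set of linear combinations of at most $n$ needlets and let
$\sigma_n(f)_p:=\inf_{g\in\Sigma_n}\|f-g\|_p$.
In dimension $d$ the relevant Besov spaces are
\begin{equation}\label{indices}
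\B:=B^{s\tau}_\tau,\quad\mbox{where}\quad s>0,\quad 1<p<\infty,\quad 1/\tau=s/d+1/p.
\end{equation}
On the sphere the Jackson estimate $\sigma_n(f)_p\le cn^{-s/d}\|f\|_\B$ is proved in \cite{NPW},
where it is asked whether
\begin{equation}\label{Bern}
\|g\|_\B\le cn^{s/d}\|g\|_p,\quad g\in\Sigma_n.
\end{equation}
The two estimates together would identify the approximation spaces of needlets
with interpolation spaces between $L^p$ and $\B$, as happens for wavelet bases (see \cite{DV}).
The question recurs in later work on needlets, e.g. \cite{KPX1, KPX2, KP},
and to our knowledge it has not been settled for any of these systems.
The difficulty is that needlets are redundant, so the terms of $g$ may be enormous and nearly cancel.
The closest results we know are due to Gribonval and Nielsen, who proved a Bernstein estimate
for certain spline framelets \cite{GN1} and showed that it can fail for
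specially constructed localized frames \cite{GN2}.

We study the best constant
$$
\cB_n:=\sup\big\{\|g\|_\B:\ g\in\Sigma_n,\ \|g\|_p\le 1\big\}.
$$
Our first result (Theorem~\ref{thm:failure}) is that (\ref{Bern}) is false:
$$
\cB_n/n^{s/d}\to\infty
$$
in both settings, for all $d$, $s$, $p$, all cutoff functions,
and all the cubature formulae used to construct needlets.
Consequently, the approximation spaces of needlets are not the expected ones.

Our second result (Theorem~\ref{thm:inverse}) is an estimate which does hold.
If the cutoff function is in the Gevrey class of order $1/\gamma$, $0<\gamma<1$,
and its support avoids the endpoints of the usual interval, then
$$
\cB_n\le c\big(n\log (n+2)\big)^{s/\gamma}.
$$
Hence $\sigma_n(f)_p=O(n^{-\alpha})$ implies $f\in\B$ for all $s<\gamma\alpha$.
Here $\gamma$ can be arbitrarily close to $1$.
On the sphere all needlets are admitted. In the Hermite case we admit the needlets of level $j$
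with centers in the ball $|\xi|\le 2^{j-1}$.

For $d=1$ this misses (\ref{Bern}) only slightly, but for $d=2$ the exponent is doubled.
Our third result (Theorem~\ref{thm:sharp}) shows that the doubling is real.
For Hermite needlets with standard Gevrey cutoffs and $d\ge2$ we have
$\cB_n\ge cn^{(s/d)(1+d/2-\eps)}$, where $\eps\to0$ as $\gamma\to1$.
Thus in the plane the rate $n^{-\alpha}$ guarantees smoothness $\alpha$, up to an arbitrarily small loss,
and not the smoothness $2\alpha$ predicted by (\ref{Bern}).
We do not determine the exact exponent for $d\ge3$; our bounds for it are $s(d+2)/(2d)$ and $s$.

The counterexample to (\ref{Bern}) uses a phenomenon known in physics \cite{AKS}:
the Klein-Gordon equation with imaginary mass has propagation speed one,
while its group velocity is unbounded.
In the inverse estimate we isolate each coefficient by a polynomial vanishing at the nearby nodes,
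in the manner of Tur\'an's lemma (see \cite{Na}).
The use of the wave equation to localize kernels goes back to \cite{CGT}.
For sub-exponentially localized needlets see \cite{IPX, KP}.

Section~\ref{prelim} collects the facts we need about needlets and kernels.
We disprove (\ref{Bern}) in \S\ref{sec:failure}, prove the inverse estimate in \S\ref{sec:inverse},
and discuss its sharpness in \S\ref{sec:sharp}.
The proofs of the technical lemmas are deferred to \S\ref{proofs}.

Throughout, $s$, $p$, $\tau$ are as in (\ref{indices}).
The letters $c$, $C$ stand for positive constants which do not depend on $n$, on the level $j$,
or on the functions being estimated.
We write $|E|$ for the measure of a set $E$, and $A\sim B$ if $cA\le B\le CA$.

\section{Preliminaries}\label{prelim}

\subsection{Needlets and Besov spaces}\label{sec:needlets}

We work simultaneously in two settings.

(H) $M=\R^d$, $L=-\Delta+|x|^2$, $W_\nu$ is the span of the Hermite functions of degree $\nu$,
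$Q=4$, and $x_0=0$.

(S) $M={\mathbb S}^d\subset\R^{d+1}$, $L=-\Delta+(d-1)^2/4$, $W_\nu$ is the space of spherical harmonics
of degree $\nu$, $Q=2$, and $x_0$ is any point.

Let $\rho$ be the distance on $M$, let $V_n:=W_0\oplus\dots\oplus W_n$,
and let $\cN$ be the operator equal to $\nu I$ on $W_\nu$.
Thus $L=2\cN+d$ in (H) and $\sqrt L=\cN+(d-1)/2$ in (S).
In both cases multiplication by a coordinate maps $W_\nu$ into $W_{\nu-1}\oplus W_{\nu+1}$.
Operators and their kernels are denoted by the same symbol.
Whenever a level $j\ge1$ is under consideration we write
$$
N:=Q^{j-1}.
$$

A {\em cutoff} is a function $\hb\in C^\infty(\R)$ with $\supp\hb\subset[1/Q,Q]$ and $|\hb|>c$
on $[1/3,3]$ in (H), on $[3/5,5/3]$ in (S).
Let $\Psi_0$ be the projector onto $W_0$ and $\Psi_j:=\hb(\cN/N)$ for $j\ge1$.
The needlets of level $j$ are
$$
\psi_\xi(x):=\lambda_\xi^{1/2}\Psi_j(x,\xi),\quad \xi\in\cX_j,
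$$
where $\cX_j$ and $\lambda_\xi$ are the nodes and weights of a cubature formula satisfying
\begin{gather}
\rho(\xi,\eta)\ge c2^{-j}\quad(\xi\ne\eta),\qquad
0<\lambda_\xi\le C2^{-jd}\big(1+2^j\rho(\xi,x_0)\big)^d,\label{nodes}\\
\sum_{\xi\in\cX_j}\lambda_\xi f(\xi)g(\xi)=\int_M fg,\quad f,g\in V_{Q^j}.\label{cub}
\end{gather}
In (S) any such formulae may be used; those of \cite{NPW} qualify.
In (H) we use the formula of \cite[\S2.3]{PX}, which also has these properties.
It is the product of $d$ Gaussian quadratures with $M_j$ nodes each, $12N< M_j\le CN$.
The univariate formula is exact for products of two Hermite functions whose degrees add up to less than $2M_j$,
and its nodes in $[-2^{j+1},2^{j+1}]$ have spacing $\sim2^{-j}$.

From now on $\Sigma_n$, $\sigma_n$, and $\cB_n$ refer to all needlets in (S),
and in (H) to the needlets with
\begin{equation}\label{bulk}
|\xi|\le 2^{j-1},\quad \xi\in\cX_j.
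\end{equation}
Our lower bounds for $\cB_n$ and our counterexamples hold a fortiori for the complete Hermite system.

Let $\Phi_i$ be defined like $\Psi_i$ from a cutoff $\ha$ for which $\sum_{i\ge0}\Phi_i=I$. Then
$$
\|f\|_\B:=\Big(\sum_{i\ge0}2^{is\tau}\|\Phi_if\|_\tau^\tau\Big)^{1/\tau}.
$$
This defines a quasi-Banach space of distributions, and different choices of $\ha$ give equivalent norms
(\cite[\S5]{PX}, \cite{NPW}). Note that $\Phi_i\Psi_j=0$ if $|i-j|\ge2$.

\subsection{Localized kernels}

We use three standard properties of $L$ (see e.g. \cite{CGT, Th}).
First, the kernel of $\cos(t\sqrt L)$ is supported in $\rho(x,y)\le|t|$.
Second, the spectral projector of $\sqrt L$ for $[0,\Lambda]$, $\Lambda\ge1$,
has a kernel bounded by $C\Lambda^d$ on the diagonal.
Third, in normal coordinates centered at $x_0$,
\begin{equation}\label{heat}
\delta^de^{-\delta^2tL}(\delta x,x_0)\to(4\pi t)^{-d/2}e^{-|x|^2/4t}\quad\mbox{as }\delta\to0,
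\end{equation}
locally uniformly in $x\in\R^d$, for each $t>0$.
In the next two lemmas $\widehat\theta$ is the Fourier transform of $\theta$.

\begin{lem}\label{lem:loc}
If $\theta$ is an even Schwartz function and $u:=2^j\rho(x,y)$, then
$$
|\theta(2^{-j}\sqrt L)(x,y)|\le C2^{jd}\sum_{l=0}^{d+1}\int_{|t|\ge u/2-1}|\widehat\theta^{(l)}(t)|\,dt .
$$
\end{lem}

\begin{lem}\label{lem:limit}
If $\theta_j\to\theta$ uniformly, where all these functions are continuous and supported in a fixed compact set,
then, locally uniformly in $x\in\R^d$,
$$
2^{-jd}\theta_j(2^{-j}\sqrt L)(2^{-j}x,x_0)\to(2\pi)^{-d}\int_{\R^d}\theta(|\omega|)e^{ix\cdot\omega}d\omega .
$$
\end{lem}

For a smooth function $b$ supported in $[1/Q,Q]$ we have $b(\cN/N)=\theta_j(2^{-j}\sqrt L)$, where
\begin{equation}\label{mj}
\theta_j(r)=b(2r^2-2d4^{-j})\ \mbox{ in (H)},\qquad \theta_j(r)=b(2|r|-(d-1)2^{-j})\ \mbox{ in (S)}.
\end{equation}
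Therefore, Lemma~\ref{lem:loc} gives
\begin{equation}\label{decay}
|b(\cN/N)(x,y)|\le C_k2^{jd}(1+2^j\rho(x,y))^{-k}\quad\mbox{for all }k.
\end{equation}
For $0<\gamma<1$ let $\cG_\gamma$ be the Gevrey class of functions with
$\|b^{(k)}\|_\infty\le C^{k+1}(k!)^{1/\gamma}$ for all $k$.
It is an algebra and contains bump functions.
If in addition $b\in\cG_\gamma$, then $|\widehat\theta_j^{(l)}(t)|\le Ce^{-c|t|^\gamma}$ for $l\le d+1$, and so
\begin{equation}\label{subexp}
|b(\cN/N)(x,y)|\le C2^{jd}\exp\big(-c(2^j\rho(x,y))^\gamma\big).
\end{equation}

\subsection{Lower bounds for Besov norms}

We say that $g$ is {\em of level $j$} if it is a linear combination of needlets of level $j$.

\begin{lem}\label{lem:flat}
If $g$ is of level $j$ and $|g|\ge\lambda\|g\|_\infty$ on a set of measure $V$, then
$$
\|g\|_\B\ge c\lambda^{1-\tau/p}(2^{jd}V)^{s/d}\|g\|_p .
$$
\end{lem}

\noindent
{\bf Proof.}
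Since $g=\sum_{|i-j|\le1}\Phi_ig$, we have $\|g\|_\B\ge c2^{js}\|g\|_\tau$. Also,
$\|g\|_p\le\|g\|_\tau(\|g\|_\infty/\|g\|_\tau)^{1-\tau/p}$ and
$\|g\|_\tau\ge\lambda V^{1/\tau}\|g\|_\infty$. Finally, $(1-\tau/p)/\tau=s/d$.
\qed

\medskip

Such functions are assembled as follows.
Let $g_k\in\Sigma_{n_k}$ be of level $j_k$, with $\|g_k\|_p=1$, $n_{k+1}\ge2n_k$, and $j_{k+1}\ge j_k+3$.
If $f=\sum_k\eps_kg_k$ with $\eps_k>0$ and $\sum_k\eps_k<\infty$, then
\begin{equation}\label{glue}
\sigma_n(f)_p\le\sum_{k:\,2n_k>n}\eps_k
\quad\mbox{and}\quad
\|f\|_\B\ge\sup_k\eps_k\|g_k\|_\B .
\end{equation}
Indeed, the $k$th partial sum lies in $\Sigma_{2n_k}$, and $\Phi_if=\eps_k\Phi_ig_k$ for $|i-j_k|\le1$.

\section{Failure of the Bernstein estimate}\label{sec:failure}

\begin{thm}\label{thm:failure}
For every needlet system from \S\ref{sec:needlets} and every $d\ge1$,
$$
\lim_{n\to\infty}\cB_n/n^{s/d}=\infty .
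$$
More precisely, given $K>0$, for each $n\ge n_0(K)$ and $j\ge j_0(n,K)$ there is a nonzero
$g\in\Sigma_n$ of level $j$ with $\|g\|_\B\ge Kn^{s/d}\|g\|_p$.
\end{thm}

Let $m_j$ be the functions from (\ref{mj}) with $b=\hb$, so that $\Psi_j=m_j(2^{-j}\sqrt L)$.
They converge in $C^\infty$ to a function $m$. Put
$$
\rho_0:=\inf\{r>0:\ m(r)\ne0\}\in(0,1/2),\qquad \varphi(r):=\sqrt{r^2-\rho_0^2}.
$$
Choose $r_0\in(\rho_0,1/2)$ with $m(r_0)\ne0$, and write $\varphi_0:=\varphi(r_0)$ and $v:=r_0/\varphi_0$.
By the definition of $\rho_0$, {\em the number $v$ can be made arbitrarily large}.
Fix $w\in C_c^\infty(1,2)$ with $0\le w\le1$ and $w=1$ on $[5/4,7/4]$, and define
$$
\Gamma_t(r):=\int w(\sigma)\cos(t\sigma\varphi_0)\cos(t\sigma\varphi(r))\,d\sigma,\quad t\ge1 .
$$
This is an even entire function of $r$ of exponential type at most $2t$.
It is exponentially large in $(-\rho_0,\rho_0)$, where $m$ vanishes.
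On the other hand, with the Schwartz function $U(z):=\int w(\sigma)\cos(\sigma z)\,d\sigma$,
\begin{equation}\label{Gamma}
2\Gamma_t(r)=U\big(t(\varphi(r)-\varphi_0)\big)+U\big(t(\varphi(r)+\varphi_0)\big),\quad |r|\ge\rho_0 .
\end{equation}
So $\Gamma_t$ is a Schwartz function, and by the Paley-Wiener theorem
$\supp\widehat\Gamma_t\subset[-2t,2t]$.

Fix an even $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-1/2,1/2]$, and let
$$
G_t(x):=(2\pi)^{-d}\int_{\R^d}(\Gamma_t\chi m)(|\omega|)e^{ix\cdot\omega}\,d\omega .
$$
The next lemma says that $G_t$ has travelled a distance $tv$, rather than $t$.

\begin{lem}\label{lem:wave}
Let $T:=tv$ and $A_t:=|m(r_0)|r_0^{(d-1)/2}T^{-(d+1)/2}$.
There are $c_1,c_2>0$, depending only on $d$ and $w$, such that for $t\ge t_0(r_0)$
$$
\|G_t\|_\infty\le c_1A_t
\quad\mbox{and}\quad
\big|\{|x|\le2T:\ |G_t(x)|\ge c_2A_t\}\big|\ge c_2T^d .
$$
\end{lem}

\noindent
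{\bf Proof of Theorem~\ref{thm:failure}.}
Let $\delta:=2^{-j}$ and
$$
g(x):=\delta^d\sum_{\xi\in\cX_j}\lambda_\xi\,\Gamma_t(\delta\sqrt L)(\xi,x_0)\,\Psi_j(x,\xi).
$$
By Lemma~\ref{lem:loc} only the nodes with $\rho(\xi,x_0)\le(4t+2)\delta$ contribute.
By (\ref{nodes}) there are at most $c_0t^d$ of them, and in (H) they satisfy (\ref{bulk}) for large $j$.
We take $t:=(n/c_0)^{1/d}$, so that $g\in\Sigma_n$.

Split $\Gamma_t=\Gamma_t\chi+\Gamma_t(1-\chi)$ and, accordingly, $g=g'+g''$.
The function $(\Gamma_t\chi)(\delta\sqrt L)(\cdot,x_0)$ lies in $V_{Q^j}$, so (\ref{cub}) gives
$$
g'(x)=\delta^d(\Gamma_t\chi m_j)(\delta\sqrt L)(x,x_0).
$$
By (\ref{Gamma}) every Schwartz seminorm of $\Gamma_t(1-\chi)$ is $O(t^{-k})$ for all $k$.
Hence Lemma~\ref{lem:loc}, (\ref{nodes}), and (\ref{decay}) give
$$
\|g''\|_\infty\le C_kt^{-k}\sum_{\xi\in\cX_j}\big(1+2^j\rho(\xi,x_0)\big)^{-d-1}\le C_kt^{-k},
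$$
where $C_k$ may depend on $r_0$ but not on $t$ or $j$.
For large $t$ this is at most $c_2A_t/4$.

Now keep $t$ fixed and let $j\to\infty$.
By Lemma~\ref{lem:limit}, $g'(\delta x)\to G_t(x)$ locally uniformly.
By Lemma~\ref{lem:loc}, $g'(y)\to0$ as $2^j\rho(y,x_0)\to\infty$, uniformly in $j$.
So for large $j$ Lemma~\ref{lem:wave} shows that $\|g\|_\infty\le(c_1+c_2)A_t$ and that
$|g|\ge c_2A_t/2$ on a set of measure at least $c(tv\delta)^d$.
Lemma~\ref{lem:flat} then yields
$$
\|g\|_\B\ge c(tv)^s\|g\|_p\ge cv^sn^{s/d}\|g\|_p
$$
with $c$ independent of $r_0$. It remains to choose $r_0$ so that $cv^s\ge K$.
\qed

\medskip

If (\ref{Bern}) were true, then $\sum_l(2^{ls/d}\sigma_{2^l}(f)_p)^q<\infty$ with $q=\min\{\tau,1\}$
would imply $f\in\B$. In fact no value of $q$ suffices.

\begin{cor}\label{cor:spaces}
There is $f\in L^p\setminus\B$ such that
$\sum_{l\ge0}(2^{ls/d}\sigma_{2^l}(f)_p)^q<\infty$ for all $q>0$.
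\end{cor}

\noindent
{\bf Proof.}
By Theorem~\ref{thm:failure} we can choose $g_k$ as in (\ref{glue}) with
$\|g_k\|_\B\ge4^kn_k^{s/d}$. Take $\eps_k:=2^{-k}n_k^{-s/d}$.
Then $\|f\|_\B=\infty$, while the series is at most $C\sum_k2^{-kq}$.
\qed

\section{The inverse estimate}\label{sec:inverse}

In this section we assume that
\begin{equation}\label{good}
\hb\in\cG_\gamma\quad\mbox{and}\quad\supp\hb\subset(1/Q,Q),
\end{equation}
and we define the Besov norm by a cutoff $\ha\in\cG_\gamma$.
The second condition in (\ref{good}) means that the degrees close to $N$ occur in level $j$ only.

\begin{thm}\label{thm:inverse}
If $(\ref{good})$ holds, then
$$
\|g\|_\B\le C\big(n\log(n+2)\big)^{s/\gamma}\|g\|_p,\quad g\in\Sigma_n .
$$
\end{thm}

Fix $g\in\Sigma_n$ with $\|g\|_p=1$, together with a representation
$$
g=\sum_jg_j,\qquad g_j=\sum_{\xi\in\Lambda_j}c_\xi\Psi_j(\cdot,\xi),\qquad
\sum_jn_j\le n,\quad n_j:=\#\Lambda_j .
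$$
Let $\ell:=\log(n+2)$, and let $A$ be a large constant.
For a given level $j$ with $n_j>0$ write $u(x,y):=2^j\rho(x,y)$ and
$$
\mu(\xi,r):=\#\{\eta\in\Lambda_j:\ u(\xi,\eta)\le r\}.
$$
For $\xi\in\Lambda_j$ let $r_\xi$ be the largest $r$ with $A\ell\mu(\xi,r)\ge r^\gamma$.
As $\mu(\xi,\cdot)$ is nondecreasing and right continuous, $r_\xi$ exists and
\begin{equation}\label{radius}
A\ell\le r_\xi^\gamma=A\ell\,\mu(\xi,r_\xi)\le A\ell n .
\end{equation}
Define
$$
F(y):=\max_{\eta\in\Lambda_j}\big(r_\eta^\gamma-u(y,\eta)^\gamma\big).
$$
Since $u^\gamma$ is a metric,
\begin{equation}\label{F}
F(x)\le F(y)+u(x,y)^\gamma,\qquad F(\xi)\ge r_\xi^\gamma\quad(\xi\in\Lambda_j).
\end{equation}
The following lemma bounds the cancellation in terms of the local density of the nodes that are used.

\begin{lem}\label{lem:coef}
There is $c_*$ such that for each sufficiently small $\eps>0$, all $A\ge A_0(\eps)$,
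and all levels with $N\ge c_*n$,
$$
|c_\xi|\le2\cdot2^{-jd/p'}e^{\eps F(\xi)},\quad\xi\in\Lambda_j\qquad(1/p+1/p'=1).
$$
\end{lem}

\noindent
{\bf Proof of Theorem~\ref{thm:inverse}.}
For $h\in V_{Q^i}$ we have $2^{is}\|h\|_\tau\le CQ^{is}\|h\|_p$.
In (S) this is H\"older's inequality. In (H) it follows from the inequality
$\|h\|_\tau\le Ck^{(d/2)(1/\tau-1/p)}\|h\|_p$, $h\in V_k$ (see \cite[\S2.2]{PX}).
Also $\|\Phi_ig\|_p\le C$. So the indices $i$ with $Q^{i-2}<c_*n$ contribute at most $Cn^{s\tau}$ to $\|g\|_\B^\tau$.

From now on let $Q^{i-2}\ge c_*n$. Then $\Phi_ig=\sum_{|j-i|\le1}\Phi_ig_j$,
and Lemma~\ref{lem:coef} applies to these three levels.
By (\ref{subexp}) we may fix $\eps$ so small that
$|\Phi_i\Psi_j(y,\xi)|\le C2^{jd}e^{-2\eps u(y,\xi)^\gamma}$.
Using (\ref{F}) and the separation of the nodes we get
\begin{equation}\label{pointwise}
|\Phi_ig_j(y)|\le C2^{jd/p}\sum_{\xi\in\Lambda_j}e^{\eps F(y)-\eps u(y,\xi)^\gamma}
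\le C2^{jd/p}e^{\eps F(y)} .
\end{equation}
Let
$$
E_j:=\{y:\ u(y,\eta)^\gamma\le2r_\eta^\gamma\ \mbox{ for some }\eta\in\Lambda_j\}.
$$
If $y\notin E_j$ and $\eta$ realizes the maximum in $F(y)$, then by (\ref{radius})
$F(y)\le-u(y,\eta)^\gamma/2\le-A\ell/2-u(y,\eta)^\gamma/4$.
We take $A\ge\max\{A_0(\eps),2/(\eps\tau)\}$.
As $s\tau+d\tau/p=d$, estimate (\ref{pointwise}) gives
\begin{equation}\label{outside}
2^{is\tau}\int_{M\setminus E_j}|\Phi_ig_j|^\tau
\le Ce^{-\eps\tau A\ell/2}\sum_{\eta\in\Lambda_j}2^{jd}\int_Me^{-\eps\tau u(y,\eta)^\gamma/4}dy\le C\frac{n_j}n .
\end{equation}
The sum of these terms over $i$ and $j$ is bounded.

We next estimate $|E_j|$. By Vitali's lemma we select disjoint balls
$\{u(\cdot,\eta)\le r_\eta\}$, $\eta\in\Lambda_j'\subset\Lambda_j$,
whose dilates by a fixed factor cover $E_j$.
By (\ref{radius}), $\sum_{\eta\in\Lambda_j'}r_\eta^\gamma\le A\ell n_j$. Since $d/\gamma>1$,
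$$
2^{jd}|E_j|\le C\sum_{\eta\in\Lambda_j'}r_\eta^d\le C(\ell n_j)^{d/\gamma}.
$$
Put $E_i^*:=E_{i-1}\cup E_i\cup E_{i+1}$ and $S:=\sum_i2^{is\tau}{\bf 1}_{E_i^*}$.
At each point $S$ is comparable to its largest term, and hence
$$
\int_MS^{d/(s\tau)}\le C\sum_i2^{id}|E_i^*|\le C(\ell n)^{d/\gamma}.
$$
By (\ref{decay}), $\sup_i|\Phi_ig|$ is dominated by the Hardy-Littlewood maximal function of $g$,
so its $L^p$ norm is bounded. H\"older's inequality with exponents $p/\tau$ and $d/(s\tau)$ now gives
$$
\sum_i2^{is\tau}\int_{E_i^*}|\Phi_ig|^\tau\le\int_MS\,\sup_i|\Phi_ig|^\tau\le C(\ell n)^{s\tau/\gamma}.
$$
Together with (\ref{outside}) this proves the theorem.
\qed

\begin{cor}\label{cor:inverse}
Assume $(\ref{good})$. If $f\in L^p$ and $\sigma_n(f)_p=O(n^{-\alpha})$, then $f\in\B$ for all $0<s<\gamma\alpha$.
\end{cor}

\noindent
{\bf Proof.}
Choose $f_k\in\Sigma_{2^k}$ with $\|f-f_k\|_p\le C2^{-k\alpha}$.
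By Theorem~\ref{thm:inverse}, $\|f_{k+1}-f_k\|_\B\le C(k2^k)^{s/\gamma}2^{-k\alpha}$ for $k\ge1$.
Thus $\{f_k\}$ converges in $\B$, and its limit is $f$.
\qed

\section{Sharpness}\label{sec:sharp}

For $d=1$, Theorem~\ref{thm:failure} already shows that the exponent in Theorem~\ref{thm:inverse}
cannot be lowered to $s$. We now consider (H) with $d\ge2$ and the cutoffs
\begin{equation}\label{standard}
\hb(t):=\chi_0(t)\exp\big(-(7/2-t)^{-\kappa}\big)\ \mbox{ for } t<7/2,\qquad \hb(t):=0\ \mbox{ for }t\ge7/2 .
\end{equation}
Here $\kappa>1$, $\gamma:=\kappa/(1+\kappa)$, and $\chi_0\in\cG_\gamma$ vanishes for $t\le3/10$
and equals $1$ for $t\ge1/3$. These cutoffs satisfy (\ref{good}).

\begin{thm}\label{thm:sharp}
In the setting {\rm(H)} with $d\ge2$ and $\hb$ from $(\ref{standard})$, for every large $j$
there is a nonzero $g\in\Sigma_{M_j}$ of level $j$ such that
$$
\|g\|_\B\ge cM_j^{\theta}\|g\|_p,\qquad\theta:=\frac sd\Big(1+\frac d2-\frac{(d+3)p}{\kappa}\Big).
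$$
In particular, for $d=2$ and all large $n$,
$$
cn^{s(1-5p/(2\kappa))}\le\cB_n\le C(n\log n)^{s(1+1/\kappa)} .
$$
\end{thm}

The reason is that the needlets centered on a single line can generate a wave packet
at any point of a large planar region. This is made precise as follows.

\begin{lem}\label{lem:packets}
Let $\eps:=1/(1+\kappa)$. For large $j$ there are a set $\Lambda\subset\cX_j$ of at most $M_j$ nodes
obeying $(\ref{bulk})$ and a two-dimensional rectangle $R\subset\R^d$ with sides $\ge c\sqrt N$,
with the following property.
For each $y\in R$ there is $G_y\in\operatorname{span}\{\psi_\xi:\xi\in\Lambda\}$ such that for all $k$
$$
|G_y(x)|\le C_k\big(1+N^{-\eps/2}|x-y|\big)^{-k}+Ce^{-cN},\qquad
\int_{|x-y|\le N^\eps/3}|G_y|^2\ge cN^{-\eps/2}.
$$
\end{lem}

\noindent
{\bf Proof of Theorem~\ref{thm:sharp}.}
Choose $\sim N^{1-2\eps}$ points $y\in R$ at mutual distances $\ge N^\eps$, and let $g:=\sum_yG_y$.
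Then $g\in\Sigma_{M_j}$ and $\|g\|_\infty\le C$.
On each of the disjoint balls $B_y:=\{|x-y|\le N^\eps/3\}$ we have $g=G_y+O(N^{-k})$ for all $k$.
Therefore $\int_{B_y}|g|^2\ge cN^{-\eps/2}$.
As $|B_y|\le CN^{d\eps}$ and $g$ is bounded, it follows that
$|g|\ge cN^{-(2d+1)\eps/4}$ on a subset of $B_y$ of measure $\ge cN^{-\eps/2}$.

We apply Lemma~\ref{lem:flat} with $\lambda=cN^{-(2d+1)\eps/4}$ and $V=cN^{1-5\eps/2}$.
Since $2^{jd}\sim N^{d/2}$ and $1-\tau/p=s\tau/d\le sp/d$, we obtain
$$
\|g\|_\B\ge cN^{(s/d)(1+d/2-5\eps/2-(2d+1)p\eps/4)}\|g\|_p\ge cN^\theta\|g\|_p .
$$
Finally, $M_j\sim N=4^{j-1}$ and $\cB_n$ is nondecreasing.
This and Theorem~\ref{thm:inverse} give the last assertion.
\qed

\begin{cor}\label{cor:sharp}
Under the assumptions of Theorem~\ref{thm:sharp}, if $0<\alpha<\theta$, then there is
$f\in L^p\setminus\B$ with $\sigma_n(f)_p=O(n^{-\alpha})$.
\end{cor}

\noindent
{\bf Proof.}
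Use (\ref{glue}) with the normalized functions from Theorem~\ref{thm:sharp},
$j_k=j_0+3k$, $n_k=M_{j_k}$, and $\eps_k=n_k^{-\alpha}$.
\qed

\medskip

Thus for $d=2$ and $\kappa$ large, the rate $n^{-\alpha}$ implies $f\in\B$ for a given $s<\alpha$,
and does not imply it for a given $s>\alpha$.

\section{Proofs}\label{proofs}

\subsection{Proofs for Section~\ref{prelim}}
${}$

\medskip
\noindent
{\bf Proof of Lemma~\ref{lem:loc}.}
We have $\theta(\lambda)=\frac1{2\pi}\int\widehat\theta(t)\cos(t\lambda)\,dt$.
If $u>2$, take an even smooth function $\omega$, with derivatives bounded independently of $u$,
which vanishes for $|t|\le u/2$ and equals $1$ for $|t|\ge3u/4$. If $u\le2$, take $\omega=1$.
Define $\theta_1$ by $\widehat\theta_1=\omega\widehat\theta$.
By the finite propagation speed, the kernels of $\theta(2^{-j}\sqrt L)$ and $\theta_1(2^{-j}\sqrt L)$ agree at $(x,y)$.
Moreover, $(1+|\lambda|)^{d+1}|\theta_1(\lambda)|\le CI$, where $I$ is the sum of integrals in the lemma.
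Splitting the spectrum dyadically, and using the Cauchy-Schwarz inequality and the bound for the spectral projectors, we get
$$
|\theta_1(2^{-j}\sqrt L)(x,y)|\le CI\sum_{k\ge0}2^{-k(d+1)}2^{(j+k)d}\le CI2^{jd}.\qed
$$

\medskip
\noindent
{\bf Proof of Lemma~\ref{lem:limit}.}
Given $\eta>0$, the Weierstrass theorem provides a polynomial $P$ such that
$|\theta(r)-e^{-r^2}P(e^{-r^2})|\le\eta e^{-r^2}$ for $r\ge0$.
For large $j$ the same holds for $\theta_j$ with $2\eta$.
For the function $e^{-r^2}P(e^{-r^2})$ the claim follows from (\ref{heat}).
By the Cauchy-Schwarz inequality the rescaled kernel of the remainder is at most
$2\eta2^{-jd}\sup_xe^{-4^{-j}L}(x,x)\le C\eta$, and the Euclidean remainder is also at most $C\eta$.
\qed

\subsection{Proofs for Sections~\ref{sec:failure}-\ref{sec:sharp}}
${}$

\medskip
\noindent
{\bf Proof of Lemma~\ref{lem:wave}.}
The point $r_0$ is fixed, and the $O$ and $o$ terms may depend on it. Let
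$$
J(z):=\int_{{\mathbb S}^{d-1}}e^{iz\omega_1}d\omega
=2\Big(\frac{2\pi}z\Big)^{(d-1)/2}\cos\Big(z-\frac{(d-1)\pi}4\Big)+O(z^{-(d+1)/2}),\quad z\to\infty .
$$
On the support of $m$ the second term in (\ref{Gamma}) is $O(t^{-k})$ for all $k$,
and so is the first term outside any fixed neighborhood of $r_0$.
Passing to polar coordinates and substituting $r=r(y):=\sqrt{y^2+\rho_0^2}$, we get, uniformly in $x$,
\begin{equation}\label{Gt}
G_t(x)=\frac1{2(2\pi)^d}\int a(y)\,U(t(y-\varphi_0))\,J(r(y)|x|)\,dy+O(t^{-k}).
\end{equation}
Here $a\in C_c^\infty(0,\infty)$ does not depend on $t$, and $a(\varphi_0)=m(r_0)r_0^{d-1}/v$
because $r'(\varphi_0)=1/v$.

If $|x|\le t/2$, we insert the integrals defining $U$ and $J$.
The phases $\pm t\sigma y+r(y)|x|\omega_1$ have $y$-derivatives of size at least $t/2$,
since $\sigma\ge1$ and $|r'|\le1$. Their higher derivatives are $O(t)$.
Integration by parts gives $G_t(x)=O(t^{-k})$.

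If $|x|\ge t/2$, write $|x|=\sigma T$ and substitute $y=\varphi_0+z/t$ in (\ref{Gt}).
For $\sigma\le2$ we have $r(y)|x|=r_0|x|+\sigma z+O(z^2/t)$.
Also $U$ is even and $\int U(z)\cos(\sigma z)\,dz=\pi w(\sigma)$.
Hence, uniformly for $1/(2v)\le\sigma\le2$,
$$
|G_t(x)|=c_dA_t\Big(\sigma^{-(d-1)/2}w(\sigma)\Big|\cos\Big(r_0|x|-\frac{(d-1)\pi}4\Big)\Big|+o(1)\Big),
\quad t\to\infty,
$$
where $c_d>0$ depends only on $d$.
For $\sigma\ge2$ the bound $|J(z)|\le Cz^{-(d-1)/2}$ and dominated convergence give
$|G_t(x)|\le C(\|U\|_1+o(1))A_t$ with $C=C(d)$.
As $w$ vanishes for $\sigma\le1$, this proves the upper bound.
For the lower bound we use the set where $5/4\le\sigma\le7/4$ and the cosine is at least $1/2$.
\qed

\medskip
\noindent
{\bf Proof of Lemma~\ref{lem:coef}.}
By (\ref{good}) there is $\eps_0>0$ such that $\hb(t)\ne0$ and $\hb(Q^kt)=0$ for all integers $k\ne0$
whenever $|t-1|\le3\eps_0$.
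Fix real bump functions $\omega,\omega_1\in\cG_\gamma$ as follows:
$\omega$ is supported in $|t-1|\le\eps_0$ and equals $1$ near $1$, and
$\omega_1$ is supported in $|t-1|\le3\eps_0$ and equals $1$ for $|t-1|\le2\eps_0$.

Let $K:=\omega^2(\cN/N)$. If $c_*$ is large enough, then
$$
K(\xi,\xi)=\int_M|\omega(\cN/N)(\xi,y)|^2dy\ge c2^{jd},\quad\xi\in\Lambda_j .
$$
In (S) this follows from the addition formula.
In (H) it is \cite[Theorem 2.4]{PX}, which gives this bound in particular for $|\xi|\le\sqrt N$,
that is, under (\ref{bulk}).
We also require $c_*\ge1/\eps_0$.
By (\ref{subexp}), for small $\eps$ we have $|K(x,\xi)|\le C2^{jd}e^{-4\eps u(x,\xi)^\gamma}$.

Fix $\xi\in\Lambda_j$ and write $r:=r_\xi$, $\mu:=\mu(\xi,r)$. Define
$$
f(x):=\frac{K(x,\xi)}{K(\xi,\xi)}\prod_{\eta\in\Lambda_j,\ 0<u(\xi,\eta)\le r}
\Big(1-\frac{(x-\xi)\cdot(\eta-\xi)}{|\eta-\xi|^2}\Big).
$$
Then $f(\xi)=1$ and $f$ vanishes at the nodes in the product. By (\ref{nodes}),
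\begin{equation}\label{f}
|f(x)|\le C(1+Cu)^\mu e^{-4\eps u^\gamma},\quad u=u(x,\xi).
\end{equation}
The product is a polynomial of degree less than $n\le\eps_0N$.
So $f$ has components only in the spaces $W_\nu$ with $|\nu/N-1|\le2\eps_0$.
Therefore, the function $h:=(\omega_1/\hb)(\cN/N)f$ satisfies $\Psi_jh=f$ and $\Psi_kh=0$ for $k\ne j$.
The kernels are symmetric, and hence
\begin{equation}\label{pairing}
\int_Mgh=c_\xi+\sum_{\eta\in\Lambda_j,\ u(\xi,\eta)>r}c_\eta f(\eta).
\end{equation}

We estimate both sides. By (\ref{decay}) and (\ref{f}),
$$
\|h\|_{p'}\le C\|f\|_{p'}\le C2^{-jd/p'}\sup_{u\ge0}\,(1+Cu)^{\mu+d+1}e^{-4\eps u^\gamma}
\le2^{-jd/p'}e^{C\mu\log(\mu+2)} .
$$
By (\ref{radius}), $\mu\log(\mu+2)\le\mu\ell=r^\gamma/A$.
So $|\int gh|\le2^{-jd/p'}e^{\eps r^\gamma}$ if $A$ is large.
Next, (\ref{radius}) gives $\log(1+Cr)\le C(\ell+\log A)$. Thus for $u>r$
$$
\mu\log(1+Cu)\le\frac{r^\gamma}{A\ell}\Big(\log(1+Cr)+\frac{(u/r)^\gamma}\gamma\Big)
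\le\frac{C(1+\log A)}A\,u^\gamma\le\eps u^\gamma
$$
if $A$ is large. Hence $|f(\eta)|\le Ce^{-3\eps u(\xi,\eta)^\gamma}$ for the nodes in the sum in (\ref{pairing}).

Let $Z:=\max_{\xi\in\Lambda_j}2^{jd/p'}|c_\xi|e^{-\eps F(\xi)}$, and take for $\xi$ a node where the maximum is attained.
From (\ref{pairing}), (\ref{F}), and $r^\gamma\ge A$ we obtain
$$
Z\le1+CZ\sum_{\eta\in\cX_j,\ u(\xi,\eta)^\gamma>A}e^{-2\eps u(\xi,\eta)^\gamma}\le1+Z/2
$$
for large $A$, by the separation of the nodes. Thus $Z\le2$.
\qed

\medskip
\noindent
{\bf Proof of Lemma~\ref{lem:packets}.}
Let $\beta_0>0$ be a small constant, to be fixed in Step 4, and let $\beta\in[\beta_0,2\beta_0]$.

\smallskip
{\em Step 1: the multiplier.}
Put
$$
t_\beta:=\Big(\frac\kappa{\beta N}\Big)^\eps,\qquad \nu_\beta:=(7/2-t_\beta)N,\qquad
W:=N^{(1-\eps)/2},
$$
and define $\Theta$ by
\begin{equation}\label{Theta}
\hb(\nu/N)e^{\beta\nu}=D\,\Theta\Big(\frac{\nu-\nu_\beta}W\Big),\qquad
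D:=\hb(\nu_\beta/N)e^{\beta\nu_\beta}\ge e^{-CN^{1-\eps}} .
\end{equation}
We claim that the functions $\Theta$ form a bounded set in the Schwartz class,
and that $\Theta(z)\ge c$ for $|z|\le1$.
Indeed, write $\nu=\nu_\beta+Wz=(7/2-t_\beta q)N$, so that $q=1-c'z/W$ with $c'\sim1$.
For $1/3\le\nu/N<7/2$,
$$
\Theta(z)=\exp\big(-t_\beta^{-\kappa}(q^{-\kappa}+\kappa q-1-\kappa)\big),\qquad t_\beta^{-\kappa}\sim W^2 .
$$
For $1/2\le q\le2$ the exponent is $\sim-z^2$, and its derivatives in $z$ grow at most polynomially.
For the other $q$ it is at most $-cW^2(q+q^{-\kappa})$, so $\Theta$ and each of its derivatives are $O(e^{-cW^2})$.
For $\nu/N\le1/3$ they are $O(e^{-cN})$. Since $\Theta$ is supported in $|z|\le CN$, the claim follows.

\smallskip
{\em Step 2: the source.}
Write $x=(x_1,x')$. Choose $\eta'=(\eta_2,\dots,\eta_d)$ consisting of univariate nodes of level $j$,
with $\eta_2=\sqrt N/4+O(2^{-j})$ and $\eta_i=O(2^{-j})$ for $i\ge3$. Let
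$$
\Lambda:=\{(\xi_1,\eta')\in\cX_j:\ |\xi_1|\le\sqrt N/2\},\qquad
R:=\Big\{\Big(y_1,\frac{\eta'}{\cosh\beta}\Big):\ 0\le y_1\le\frac{\sqrt N}8,\ \beta_0\le\beta\le2\beta_0\Big\}.
$$
These sets have the required size, and $\Lambda$ obeys (\ref{bulk}).
Fix $y=(y_1,y')\in R$, and thereby $\beta$.

With $h_k$ the normalized Hermite functions, consider the coherent states
$$
e_\zeta:=e^{-|\zeta|^2/2}\sum_{k\ge0}\frac{\zeta^k}{\sqrt{k!}}h_k,\qquad
|e_\zeta(x_1)|=\pi^{-1/4}e^{-(x_1-\sqrt2\operatorname{Re}\zeta)^2/2},\quad\zeta\in{\mathbb C}.
$$
Let $\phi$ be the $L^2(\R^{d-1})$-normalized multiple of $\exp(-|x'-y'|^2/(2\tanh\beta))$.
Applying the Hermite operator to $\phi$ shows that the spectral distribution of $\cN$ in the state $\phi$
has mean $\nu'=|y'|^2/2+O(1)\le N/30$ and variance $O(N)$.
Choose $\zeta'$ with
$$
|\zeta'|^2=\nu_\beta-\nu',\qquad\sqrt2\operatorname{Re}\zeta'=y_1 .
$$
Put $\zeta:=e^\beta\zeta'$ and $\sigma:=e_\zeta\otimes\delta_{\eta'}$, where $\delta_{\eta'}$ is the point mass.
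For small $\beta_0$ we have $|\zeta|^2\le5N$ and $0\le\sqrt2\operatorname{Re}\zeta\le\sqrt N/4$.
By the series for $e_\zeta$ and Mehler's formula (see \cite{Th}),
$$
e^{-\beta\cN}\sigma=D'\,\Omega,\qquad \Omega:=e_{\zeta'}\otimes\phi,\qquad
D'\ge c\,e^{-\beta|\zeta|^2-\beta|\eta'|^2/2}\ge c\,e^{-12\beta_0N}.
$$
Therefore, by (\ref{Theta}),
\begin{equation}\label{Gdef}
\Psi_j\sigma=DD'G,\qquad G:=\Theta\Big(\frac{\cN-\nu_\beta}W\Big)\Omega .
\end{equation}

\smallskip
{\em Step 3: estimates for $G$.}
The function $\Omega$ is a Gaussian centered at $y$, with position and momentum $O(\sqrt N)$ and widths $\sim1$.
Under $e^{it\cN}$ it remains a Gaussian with widths $\sim1$, and its center $y(t)$ follows the classical oscillator.
Thus
$$
|e^{it\cN}\Omega(x)|\le Ce^{-c|x-y(t)|^2},\qquad|y(t)-y|\le C\sqrt N|t| .
$$
Since $\sqrt N/W=N^{\eps/2}$, Fourier inversion and Step 1 give
$$
|G(x)|\le C\int|\widehat\Theta(t)|e^{-c|x-y(t/W)|^2}dt\le C_k\big(1+N^{-\eps/2}|x-y|\big)^{-k}.
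$$

The spectral distribution of $\cN$ in the state $\Omega$ is the convolution of
the Poisson law of mean $|\zeta'|^2\sim N$ with the law associated with $\phi$.
By Chebyshev's inequality the latter has half of its mass within $C\sqrt N$ of $\nu'$.
By Stirling's formula the former gives mass $\ge cN^{-1/2}$ to each integer within $(C+1)\sqrt N$ of its mean.
So the interval $|\nu-\nu_\beta|\le W$ has mass $\ge cW/\sqrt N$, and $\|G\|_2^2\ge cN^{-\eps/2}$.
By the decay of $G$, the same lower bound holds for the integral of $|G|^2$ over $|x-y|\le N^\eps/3$.

\smallskip
{\em Step 4: discretization.}
Let $\lambda_{\xi_1}$ be the univariate quadrature weights and
$$
\widetilde\sigma:=\sum_{\xi\in\Lambda}\lambda_{\xi_1}e_\zeta(\xi_1)\delta_\xi,\qquad
G_y:=(DD')^{-1}\Psi_j\widetilde\sigma\in\operatorname{span}\{\psi_\xi:\ \xi\in\Lambda\}.
$$
The quadrature is exact for $h_kh_l$ when $k\le20N$ and $l\le4N$.
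Since $\|h_k\|_\infty\le1$, the terms with $k>20N$ in the series for $e_\zeta$
add up to at most $\sum_{k>20N}(e/4)^{k/2}$ in the uniform norm.
At the omitted nodes $|\xi_1|>\sqrt N/2$ we have $|e_\zeta(\xi_1)|\le e^{-N/32}$.
The weights and the number of nodes are bounded by powers of $N$.
Hence, for large $j$, the Hermite coefficients of $\widetilde\sigma-\sigma$ of degree at most $4N$ are exponentially small, and
$$
\|\Psi_j\widetilde\sigma-\Psi_j\sigma\|_\infty\le e^{-N/40}.
$$
We now fix $\beta_0$ so small that, in addition, $12\beta_0<1/100$.
Then $DD'\ge e^{-N/80}$ for large $j$, and (\ref{Gdef}) yields $\|G_y-G\|_\infty\le e^{-N/80}$.
The lemma follows from Step 3.
\qed

\end{document}
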